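\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\ovF}{\overline{\calF}}
\newcommand{\ovT}{\overline{\calT}}
\newcommand{\rmf}{\mathrm{f}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\rmw}{\mathrm{w}}
\newcommand{\ovt}{\overline{\rmt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\TF}{\mathsf{TF}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
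\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\module}{\mathsf{mod}}\renewcommand{\mod}{\module}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\numberwithin{equation}{section}

\begin{document}
\title{The interval neighborhoods as dual cones of torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a basic 2-term presilting complex over a finite dimensional
algebra, and $B$ the $\tau$-tilting reduction at $U$.
Asai proved that the TF equivalence classes in the closed interval
neighborhood $D(U)$ correspond $2^{|U|}:1$ to those of $B$.
We give a short proof of this theorem, including the explicit formula
for the inverse correspondence.
We regard $D(U)$ as the dual cone of a torsion class generated by a
projective object in the heart of the maximal completion of $U$.
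An elementary filtration in this torsion class then replaces the study of
the faces of $D(U)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background: silting cones and the TF equivalence}

Let $A$ be a finite dimensional algebra over a field $K$.
Through the Euler form, an element $\theta$ of the real Grothendieck group
$K_0(\proj A)_\R$ is an additive function on $\mod A$, that is, a stability
condition in the sense of King \cite{K}.
Baumann-Kamnitzer-Tingley \cite[Proposition 3.1]{BKT} attached to it two
torsion pairs $(\ovT_\theta,\calF_\theta)$ and $(\calT_\theta,\ovF_\theta)$,
where
\begin{align*}
\ovT_\theta&:=\{M \in \mod A \mid
\text{$\theta(N) \ge 0$ for every factor module $N$ of $M$}\},\\
\ovF_\theta&:=\{M \in \mod A \mid
\text{$\theta(L) \le 0$ for every submodule $L$ of $M$}\},
\end{align*}
and $\calT_\theta$, $\calF_\theta$ are given by the strict inequalities for
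$N \ne 0$, $L \ne 0$.
Two elements $\theta,\eta$ are \emph{TF equivalent} \cite{A-wall} if
$\ovT_\theta=\ovT_\eta$ and $\ovF_\theta=\ovF_\eta$.
We write $\TF_A$ for the set of equivalence classes, and $\TF_A^\Gamma$ for
the set of those contained in a subset $\Gamma$.

The basic examples come from silting theory.
If $U=\bigoplus_{i=1}^m U_i$ is a basic 2-term presilting complex with each
$U_i$ indecomposable, then $C^\circ(U):=\sum_{i=1}^m \R_{>0}[U_i]$ is a TF
equivalence class \cite{A-wall}. Its closure is denoted by $C(U)$, and
$C^\circ(0)$ means $\{0\}$.

\subsection{The main result on $D(U)$}

The classes near $C^\circ(U)$ are collected in the
\emph{interval neighborhoods}
\begin{align*}
D(U)&:=\{\theta \in K_0(\proj A)_\R \mid
H^0(U) \in \ovT_\theta,\ H^{-1}(\nu U) \in \ovF_\theta\},\\
D^\circ(U)&:=\{\theta \in K_0(\proj A)_\R \mid
H^0(U) \in \calT_\theta,\ H^{-1}(\nu U) \in \calF_\theta\},
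\end{align*}
where $\nu$ is the Nakayama functor.
Both sets are unions of TF equivalence classes.

Let $S=\bigoplus_{j=1}^n S_j$ be the maximal (Bongartz) completion of $U$,
with each $S_j$ indecomposable and $S_i=U_i$ for $i \le m$.
Let $e_j \in \End(S)$ be the idempotent of $S_j$, and set
\begin{align*}
\Lambda:=\End(S), \quad J:=\rad \Lambda, \quad e:=e_1+\cdots+e_m, \quad
B:=\Lambda/\Lambda e \Lambda.
\end{align*}
The algebra $B$ is the \emph{$\tau$-tilting reduction} of Jasso \cite{J}.
It comes with the linear map
\begin{align*}
\pi \colon K_0(\proj A)_\R \to K_0(\proj B)_\R, \quad
\sum_{j=1}^n x_j[S_j] \mapsto \sum_{j=m+1}^n x_j[e_jB].
\end{align*}
For $i \le m$, we also set
\begin{align*}
M_i:=e_iJ/e_iJe\Lambda \in \mod B, \quad
d_i:=\dim_K (\End(U_i)/\rad\End(U_i)).
\end{align*}
Our purpose is a short proof of the following theorem of Asai, in which
$U_I:=\bigoplus_{i \in I}U_i$.

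\begin{Thm}[{\cite[Theorems 1.2, 5.35, 6.1]{A-int}}]\label{Thm_main}
In the setting above, the following statements hold.
\begin{enumerate}
\item
The map
\begin{align*}
\TF_A^{D(U)} \to 2^{\{1,\ldots,m\}} \times \TF_B, \quad
E \mapsto (\{i \mid E \subset D^\circ(U_i)\},\pi(E))
\end{align*}
is well-defined and bijective.
\item
Its inverse is $(I,E) \mapsto C^\circ(U_I)+\rho(E)$ for a piecewise linear
injection $\rho \colon K_0(\proj B)_\R \to D(U)$ which is $\R$-linear on
every $E \in \TF_B$.
\item
Explicitly, $\rho$ sends $\xi=\sum_{j=m+1}^n x_j[e_jB]$ to
\begin{align}\label{Eq_rho}
\rho(\xi):=\sum_{i=1}^m \rho_i(\xi)[U_i]+\sum_{j=m+1}^n x_j[S_j], \quad
\rho_i(\xi):=-\frac{1}{d_i}\min_{L \subset M_i}\xi(M_i/L),
\end{align}
where $L$ runs over the submodules of $M_i$.
\end{enumerate}
\end{Thm}

In \cite{A-int}, the inverse is printed with $C(U_I)$. The open cone is meant,
since $C(U_I)+\rho(E)$ consists of $2^{\#I}$ classes.
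The map $\rho$ and the modules $M_i$ are defined differently there, and
Proposition \ref{Prop_compare} checks that they agree with ours.

\subsection{Our strategy and earlier work}

The part of Theorem \ref{Thm_main} (1) concerning $D^\circ(U)$ is
\cite[Theorem 4.5]{A-wall}, so the difficulty lies on the boundary of $D(U)$.
The proof in \cite{A-int} sorts the facets of $D(U)$ and labels them by bricks,
projects the faces to generalized fans in $K_0(\proj B)_\R$, and identifies
these fans with those of $M$-TF equivalences \cite{AsI}.
It relies on mutations of simple-minded collections \cite{A-smc},
and reaches \eqref{Eq_rho} after all these steps.

We start from \eqref{Eq_rho} instead.
The heart associated with $S$ is $\mod \Lambda$. In this heart, the two
conditions defining $D(U)$ merge into one: $\theta$ is nonnegative on the
torsion class $\Fac e\Lambda$.
Every module in $\Fac e\Lambda$ is filtered by factor modules of the modules
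$Y_i:=e_i\Lambda/e_iJe\Lambda$ (Lemma \ref{Lem_filt}).
Evaluating $\theta$ on these factor modules gives one identity
\eqref{Eq_key}, from which we read off both $D(U)$ and its TF equivalence
classes.
Faces, fans, bricks and mutations are not needed, and neither is the case of
$D^\circ(U)$.
Apart from the torsion pairs of \cite{BKT}, we quote only the standard
silting theory in Proposition \ref{Prop_quote}.
We do not reprove the further results of \cite{A-int} on faces and their
labels.

Several ingredients are known.
The formula for $\rho$ is Asai's, and the $Y_i$ occur in \cite{A-int} as
members of a mutated simple-minded collection.
As $\Lambda$-modules, they are analogues of Dlab's proper standard modules
\cite{D}.
Up to signs, the minimum in \eqref{Eq_rho} is Fei's dual tropical
$F$-polynomial \cite{F-trop} of $M_i$.
Dual cones of hearts are the subject of
Broomhead-Pauksztello-Ploog-Woolf \cite{BPPW}.
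Yan-Zhu \cite{YZ} recently used nonnegative additive functions on quotients of
tilted hearts to show that the closure of every TF equivalence class is
simplicial.
For integral weights over an algebraically closed field of characteristic zero,
Fei \cite{F-orth} has a related reduction bijection, which preserves canonical
decompositions.
Our proof does not depend on these results.

\subsection{The organization}

Sections \ref{Sec_silt} and \ref{Sec_stab} prepare the heart and the
semistable torsion pairs.
Section \ref{Sec_ineq} determines $D(U)$ by inequalities.
Section \ref{Sec_main} proves Theorem \ref{Thm_main} and compares our
constructions with the original ones.

\subsection*{Conventions}

The field $K$ is arbitrary, and modules are finitely generated right modules.
Without a subscript, $\Hom$ and $\End$ are taken in
$\sfD(A):=\sfD^{\mathrm{b}}(\mod A)$.
A 2-term presilting complex is a complex $V=(V^{-1} \to V^0)$ of projective
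modules with $\Hom(V,V[1])=0$. It is silting if it generates the perfect
derived category as a thick subcategory.
The Euler form is $[V](Z):=\sum_{l}(-1)^l\dim_K\Hom(V,Z[l])$ for
$Z \in \sfD(A)$.
The notation introduced above stays fixed.

\section{Preliminary on the maximal completion}\label{Sec_silt}

\subsection{Torsion pairs and the heart}

For a 2-term presilting complex $V$, set
\begin{align*}
(\ovT_V,\calF_V):=({}^\perp H^{-1}(\nu V),\Sub H^{-1}(\nu V)), \quad
(\calT_V,\ovF_V):=(\Fac H^0(V),H^0(V)^\perp),
\end{align*}
where $\perp$ refers to $\Hom_A$.
For $M \in \mod A$, computing the kernel and the cokernel of
$\Hom_A(V^0,M) \to \Hom_A(V^{-1},M)$ gives
\begin{align}\label{Eq_Euler}
[V](M)=\dim_K\Hom_A(H^0(V),M)-\dim_K\Hom_A(M,H^{-1}(\nu V)).
\end{align}

\begin{Prop}\label{Prop_quote}
The following statements hold.
\begin{enumerate}
\item
\cite{AS,AIR}
Both $(\ovT_V,\calF_V)$ and $(\calT_V,\ovF_V)$ are torsion pairs in $\mod A$,
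with $\calT_V \subset \ovT_V$ and $\calF_V \subset \ovF_V$.
\item
\cite[Theorems 2.10, 3.2]{AIR} \cite[Theorem 2.27]{AI}
The complex $U$ is a direct summand of a unique basic 2-term silting complex
$S$ with $\ovT_S=\ovT_U$, called its maximal completion.
The classes $[S_1],\ldots,[S_n]$ form a basis of $K_0(\proj A)$.
\item
\cite{HKM,BZ}
The category
$\calH:=\{Z \in \sfD(A) \mid \text{$\Hom(S,Z[l])=0$ for $l \ne 0$}\}$
is the heart of a t-structure, and
$\Hom(S,?) \colon \calH \to \mod \Lambda$ is an equivalence.
A complex $Z$ is in $\calH$ if and only if $H^0(Z) \in \ovT_U$,
$H^{-1}(Z) \in \calF_U$ and its other cohomologies vanish.
\end{enumerate}
\end{Prop}

By (1), each $M \in \mod A$ has torsion submodules $\rmt M \subset \ovt M$ for
$\calT_U \subset \ovT_U$. They cut $M$ into three pieces
\begin{align*}
\rmt M \in \calT_U, \quad
\rmw M:=\ovt M/\rmt M \in \calW_U:=\ovT_U \cap \ovF_U, \quad
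\rmf M:=M/\ovt M \in \calF_U.
\end{align*}

\subsection{The $\tau$-tilting reduction inside the heart}

From now on, we identify $\calH$ with $\mod \Lambda$.
So a $\Lambda$-module $Z$ has cohomologies in $\mod A$, and each
$\theta \in K_0(\proj A)_\R$ is an additive function on $\mod \Lambda$.
We have
\begin{align}\label{Eq_heart}
\theta(Z)=\theta(H^0(Z))-\theta(H^{-1}(Z)), \quad [S_j](Z)=\dim_K Ze_j.
\end{align}
Let $\calC:=\Fac e\Lambda=\{Z \in \mod \Lambda \mid Ze\Lambda=Z\}$.

\begin{Lem}\label{Lem_heart}
Let $Z \in \calH$.
\begin{enumerate}
\item
We have $Ze=0$ if and only if $Z \in \calW_U$.
\item
We have $Z \in \calC$ if and only if $H^0(Z) \in \calT_U$.
In particular, $\calC$ contains $\calT_U$ and $\calF_U[1]$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1)
As $H^0(Z) \in \ovT_U$ and $H^{-1}(Z) \in \calF_U \subset \ovF_U$,
the equalities \eqref{Eq_Euler} and \eqref{Eq_heart} give
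\begin{align*}
\dim_K Ze=\dim_K\Hom_A(H^0(U),H^0(Z))+\dim_K\Hom_A(H^{-1}(Z),H^{-1}(\nu U)).
\end{align*}
The first term is zero exactly when $H^0(Z) \in \calW_U$, and the second
exactly when $H^{-1}(Z)=0$.

(2)
By (1), $Z \in \calC$ means that $\Hom(Z,W)=\Hom_A(H^0(Z),W)$ is zero for all
$W \in \calW_U$. This holds if $H^0(Z) \in \calT_U$.
Otherwise it fails for the nonzero factor module $W=\rmw H^0(Z)$ of $H^0(Z)$.
\end{proof}

By (1), our identification restricts to $\calW_U=\mod B$.
This is Jasso's equivalence \cite[Theorem 3.8]{J}.
(He defines $B$ as $\End_A(H^0(S))/\langle e \rangle$, which is the same
algebra. Indeed, the kernel of the surjection $\Lambda \to \End_A(H^0(S))$
annihilates $\Hom(S,W)=\Hom_A(H^0(S),W)$ for all $W \in \calW_U$.
So it annihilates $B$, and lies in $\Lambda e\Lambda$.)

The $B$-factor modules of $W \in \calW_U$ are precisely its $A$-factor modules
lying in $\calW_U$, and likewise for submodules.
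Indeed, a short exact sequence of $B$-modules is a triangle with terms in
$\mod A$, hence is exact in $\mod A$. Conversely, a surjection (resp.~an
injection) of $A$-modules in $\calW_U$ is an epimorphism (resp.~a monomorphism)
of this full subcategory.
Moreover,
\begin{align}\label{Eq_pi}
\pi(\theta)(W)=\theta(W) \quad (\theta \in K_0(\proj A)_\R,\ W \in \calW_U),
\end{align}
since both sides are $\dim_K We_j$ for $\theta=[S_j]$.

\section{Preliminary on semistable torsion pairs}\label{Sec_stab}

We first recall which factor modules attain a minimum such as the one in
\eqref{Eq_rho}.

\begin{Lem}[{\cite[Proposition 3.2]{BKT}}]\label{Lem_min}
Let $\xi \in K_0(\proj B)_\R$ and $M \in \mod B$.
A submodule $L \subset M$ minimizes $\xi(M/L)$ if and only if
$L \in \ovT_\xi$ and $M/L \in \ovF_\xi$.
Thus the set of minimizing submodules depends only on the TF equivalence class
of $\xi$.
\end{Lem}

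\begin{proof}
For any submodule $L' \subset M$, we have
\begin{align*}
\xi(M/L')-\xi(M/L)=\xi(L/(L \cap L'))-\xi((L+L')/L).
\end{align*}
This proves the ``if'' part. The cases $L' \subset L$ and $L' \supset L$ prove
the converse.
\end{proof}

Next we turn to interval neighborhoods. Let $V$ be a 2-term presilting complex.
Since $\calT_V=\Fac H^0(V)$ and $\calF_V=\Sub H^{-1}(\nu V)$, we have
\begin{align}\label{Eq_D}
\theta \in D(V)
\iff \calT_V \subset \ovT_\theta,\ \calF_V \subset \ovF_\theta
\iff \text{$\theta \ge 0$ on $\calT_V$ and $\theta \le 0$ on $\calF_V$}.
\end{align}
Similarly, $D^\circ(V)$ is given by the strict inequalities on the nonzero
modules in $\calT_V$ and $\calF_V$.
By \eqref{Eq_Euler}, $[V]$ satisfies these strict inequalities, so
\begin{align}\label{Eq_open}
D(V)+\R_{>0}[V] \subset D^\circ(V).
\end{align}
We also use the following immediate consequence of the definitions:
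\begin{align}\label{Eq_zero}
\text{if $\theta(M)=0$, then} \quad M \in \ovT_\theta \iff M \in \ovF_\theta.
\end{align}

The next lemma recovers the torsion pairs of $\theta \in D(U)$ from those of
$\pi(\theta)$ and the zeros of $\theta$ on $\calT_U$ and $\calF_U$.
Compare \cite[Lemma 4.4]{A-wall} and \cite[Section 6]{A-int}.

\begin{Lem}\label{Lem_glue}
Let $\theta \in D(U)$ and $M \in \mod A$.
\begin{enumerate}
\item
We have $M \in \ovT_\theta$ if and only if $\theta(\rmf M)=0$ and
$\rmw M \in \ovT_{\pi(\theta)}$.
\item
We have $M \in \ovF_\theta$ if and only if $\theta(\rmt M)=0$ and
$\rmw M \in \ovF_{\pi(\theta)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1)
We use \eqref{Eq_pi} and \eqref{Eq_D} throughout.
Let $M \in \ovT_\theta$.
Its factor module $\rmf M$ is in $\calF_U$, so $\theta(\rmf M)=0$.
Every $B$-factor module of $\rmw M$ is $\ovt M/L$ for an $A$-submodule $L$, and
$\theta(\ovt M/L)=\theta(M/L)-\theta(\rmf M) \ge 0$.
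Thus $\rmw M \in \ovT_{\pi(\theta)}$.

For the converse, it suffices to show that the three pieces of $M$ are in
$\ovT_\theta$.
We have $\rmt M \in \ovT_\theta$ by \eqref{Eq_D}, and
$\rmf M \in \ovT_\theta$ by \eqref{Eq_D} and \eqref{Eq_zero}.
An $A$-factor module $N$ of $\rmw M$ is in $\ovT_U$, so $N/\rmt N=\rmw N$ is a
$B$-factor module of $\rmw M$.
Hence $\theta(N)=\theta(\rmt N)+\theta(\rmw N) \ge 0$, and
$\rmw M \in \ovT_\theta$.

(2) is dual: exchange submodules with factor modules and $\rmt$ with $\rmf$,
and reverse the inequalities.
\end{proof}

\section{Defining inequalities of the interval neighborhood $D(U)$}
\label{Sec_ineq}

We define $\rho \colon K_0(\proj B)_\R \to K_0(\proj A)_\R$ by \eqref{Eq_rho}.
Then $\pi\rho$ is the identity, and $[U_1],\ldots,[U_m]$ is a basis of the
kernel of $\pi$.
Thus every $\theta=\sum_{j=1}^n x_j[S_j]$ is uniquely written as
\begin{align}\label{Eq_coord}
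\theta=\sum_{i=1}^m a_i(\theta)[U_i]+\rho(\xi),
\quad \text{namely with} \quad
\xi=\pi(\theta), \quad a_i(\theta)=x_i-\rho_i(\xi).
\end{align}
The aim of this section is to describe $D(U)$ in these coordinates.

\begin{Thm}\label{Thm_ineq}
Let $\theta \in K_0(\proj A)_\R$.
\begin{enumerate}
\item
We have $\theta \in D(U)$ if and only if $\theta \ge 0$ on $\calC$,
if and only if $a_i(\theta) \ge 0$ for all $i \le m$.
\item
Let $\theta \in D(U)$ and $i \le m$.
Then $\theta \in D^\circ(U_i)$ if and only if $a_i(\theta)>0$.
\end{enumerate}
\end{Thm}

Let $X_j:=e_j\Lambda/e_jJ$ be the simple $\Lambda$-modules.
For $i \le m$, the module $Y_i=e_i\Lambda/e_iJe\Lambda$ has top $X_i$ and
radical $M_i$. We consider its nonzero factor modules:
\begin{align*}
\calY_i:=\{Y_i/L \mid \text{$L$ is a submodule of $M_i$}\}, \quad
\calY:=\calY_1 \cup \cdots \cup \calY_m \subset \calC.
\end{align*}

\begin{Lem}\label{Lem_filt}
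Every $Z \in \calC$ has a finite filtration whose factors are isomorphic to
modules in $\calY$.
\end{Lem}

\begin{proof}
Let $Z \ne 0$, so that $Ze \ne 0$.
Take the largest $k \ge 0$ with $ZJ^ke \ne 0$, and then $i \le m$ and
$0 \ne z \in ZJ^ke_i$.
As $zJe=0$, the map $e_i\Lambda \to Z$, $\lambda \mapsto z\lambda$ factors
through $Y_i$. So its image $z\Lambda$ is isomorphic to a module in $\calY_i$.
Since $Z/z\Lambda \in \calC$, we conclude by induction on the length.
\end{proof}

Now we evaluate $\theta$ on $\calY_i$.
We have $\theta(X_i)=d_ix_i$ by \eqref{Eq_heart}, and
$\theta(M_i/L)=\xi(M_i/L)$ by \eqref{Eq_pi}.
Adding these and substituting $x_i=a_i(\theta)+\rho_i(\xi)$, we obtain the key
identity
\begin{align}\label{Eq_key}
\theta(Y_i/L)=d_i\,a_i(\theta)
+\Bigl(\xi(M_i/L)-\min_{L' \subset M_i}\xi(M_i/L')\Bigr).
\end{align}
In particular, the minimum of $\theta$ on $\calY_i$ is $d_i\,a_i(\theta)$.

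\begin{proof}[Proof of Theorem \ref{Thm_ineq}]
(1)
By Lemma \ref{Lem_heart} (2) and \eqref{Eq_heart}, $\theta \ge 0$ holds on
$\calC$ if and only if it holds on $\calT_U$ and $\calF_U[1]$.
By \eqref{Eq_D}, this means $\theta \in D(U)$.
On the other hand, by Lemma \ref{Lem_filt}, $\theta \ge 0$ holds on $\calC$ if
and only if it holds on $\calY$.
By \eqref{Eq_key}, this means $a_i(\theta) \ge 0$ for all $i$.

(2)
By (1), $\theta-a_i(\theta)[U_i] \in D(U) \subset D(U_i)$.
So $a_i(\theta)>0$ implies $\theta \in D^\circ(U_i)$ by \eqref{Eq_open}.

Let $a_i(\theta)=0$. By \eqref{Eq_key}, some $Z \in \calY_i$ has $\theta(Z)=0$.
We have $H^0(Z) \in \calT_U \subset \ovT_\theta$ and
$H^{-1}(Z) \in \calF_U \subset \ovF_\theta$.
Hence $\theta$ vanishes on both cohomologies by \eqref{Eq_heart}, and both are
in $\ovT_\theta \cap \ovF_\theta$ by \eqref{Eq_zero}.
Suppose $\theta \in D^\circ(U_i)$, that is, $H^0(U_i) \in \calT_\theta$ and
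$H^{-1}(\nu U_i) \in \calF_\theta$.
Then \eqref{Eq_Euler} shows that $[U_i]$ vanishes on
$\ovT_\theta \cap \ovF_\theta$, so $[U_i](Z)=0$.
This contradicts $[U_i](Z)=\dim_K Ze_i=d_i$.
\end{proof}

\begin{Ex}
We take the running example of \cite{A-int}, where $A=K(1 \to 2 \to 3 \to 4)$,
\begin{align*}
U_1=(P(4) \to P(3)), \quad U_2=P(1), \quad S_3=P(2), \quad S_4=P(3),
\end{align*}
and $P(k)$ is the indecomposable projective module at $k$.
Here $M_1=X_4$, and $M_2$ has length two with top $X_3$ and socle $X_4$.
By Theorem \ref{Thm_ineq}, $\sum_j x_j[S_j]$ is in $D(U)$ if and only if
\begin{align*}
x_1 \ge \rho_1(\xi)=\max\{0,-x_4\}, \quad
x_2 \ge \rho_2(\xi)=\max\{0,-x_3,-x_3-x_4\}.
\end{align*}
These five linear inequalities give the five facets found in \cite{A-int}.
\end{Ex}

\section{The proof of the main result}\label{Sec_main}

\subsection{TF equivalence classes in $D(U)$}

For $\theta \in D(U)$, Theorem \ref{Thm_ineq} (2) allows us to set
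\begin{align}\label{Eq_I}
I(\theta):=\{i \mid a_i(\theta)>0\}=\{i \mid \theta \in D^\circ(U_i)\}.
\end{align}
Theorem \ref{Thm_main} will follow from the next criterion.

\begin{Prop}\label{Prop_TF}
Two elements $\theta,\eta \in D(U)$ are TF equivalent if and only if
$I(\theta)=I(\eta)$ and $\pi(\theta),\pi(\eta)$ are TF equivalent.
\end{Prop}

\begin{proof}
Let $\theta,\eta$ be TF equivalent.
Then $I(\theta)=I(\eta)$, as each $D^\circ(U_i)$ is a union of classes.
Lemma \ref{Lem_glue} for $M \in \calW_U$ says that
$\ovT_{\pi(\theta)}=\ovT_\theta \cap \calW_U$ and
$\ovF_{\pi(\theta)}=\ovF_\theta \cap \calW_U$, and likewise for $\eta$.
Thus $\pi(\theta),\pi(\eta)$ are TF equivalent.

Conversely, assume the two conditions.
Both terms on the right-hand side of \eqref{Eq_key} are nonnegative.
So $\theta(Y_i/L)=0$ holds if and only if $i \notin I(\theta)$ and $L$
minimizes $\pi(\theta)(M_i/L)$, and likewise for $\eta$.
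By Lemma \ref{Lem_min}, $\theta$ and $\eta$ therefore vanish on the same
modules in $\calY$.
As they are nonnegative on $\calY$, Lemma \ref{Lem_filt} shows that they vanish
on the same objects in $\calC$.
This applies to $\rmt M$ and $(\rmf M)[1]$ for every $M \in \mod A$.
Now Lemma \ref{Lem_glue} gives $\ovT_\theta=\ovT_\eta$ and
$\ovF_\theta=\ovF_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
By \eqref{Eq_coord} and Theorem \ref{Thm_ineq} (1), we have a bijection
\begin{align}\label{Eq_product}
\R_{\ge 0}^m \times K_0(\proj B)_\R \to D(U), \quad
(a,\xi) \mapsto \sum_{i=1}^m a_i[U_i]+\rho(\xi).
\end{align}
In particular, $\rho$ is an injection into $D(U)$.
By Proposition \ref{Prop_TF}, the TF equivalence classes in $D(U)$ are exactly
the nonempty, pairwise disjoint sets
\begin{align*}
\{\theta \in D(U) \mid I(\theta)=I,\ \pi(\theta) \in E\}=C^\circ(U_I)+\rho(E)
\quad (I \subset \{1,\ldots,m\},\ E \in \TF_B).
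\end{align*}
The image of this set under $\pi$ is $E$, and by \eqref{Eq_I} it is contained
in $D^\circ(U_i)$ if and only if $i \in I$.
Thus the maps in (1) and (2) are mutually inverse.

The factor modules of $M_i$ have only finitely many dimension vectors.
So $\rho_i$ is the maximum of finitely many linear forms, and $\rho$ is
piecewise linear.
Finally, let $E \in \TF_B$.
By Lemma \ref{Lem_min}, a single submodule $L \subset M_i$ attains the minimum
in \eqref{Eq_rho} for all $\xi \in E$.
Hence $\rho_i$ agrees on $E$ with the linear form
$\xi \mapsto -\xi(M_i/L)/d_i$, and $\rho$ is linear on $E$.
\end{proof}

\subsection{Comparison to the original constructions}

In \cite{A-int}, $\rho$ is defined as the inverse of the restriction of $\pi$
to the \emph{link} $L(U):=D(U) \setminus \bigcup_{i=1}^m D^\circ(U_i)$, and
$M_i$ as the target of a minimal left $\calW_U$-approximation of $X_i[-1]$.
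We finish by checking that these are our $\rho$ and $M_i$. We also obtain the
remaining assertions of \cite[Theorems 5.35, 6.1]{A-int}.

\begin{Prop}\label{Prop_compare}
The following statements hold.
\begin{enumerate}
\item
The map $\pi|_{L(U)}$ is a bijection onto $K_0(\proj B)_\R$ with inverse
$\rho$, and the addition $C(U) \times L(U) \to D(U)$ is bijective.
They induce bijections $\TF_A^{L(U)} \to \TF_B$ and
$\TF_A^{C(U)} \times \TF_A^{L(U)} \to \TF_A^{D(U)}$.
\item
In the triangle $X_i[-1] \xrightarrow{g} M_i \to Y_i \to X_i$, the morphism $g$
is a minimal left $\calW_U$-approximation.
\item
Let $\rmf_\xi M_i$ be the largest factor module of $M_i$ in $\calF_\xi$.
Then $d_i\rho_i(\xi)=-\xi(\rmf_\xi M_i) \ge 0$.
If $\rmf_\xi M_i=N$ for all $\xi$ in a set $\Gamma$, then
$d_i\rho_i(\xi)=-\xi(N)$ on the closure of $\Gamma$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1)
Under \eqref{Eq_product}, $L(U)$ corresponds to $a=0$ by \eqref{Eq_I}, and
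$C(U)$ corresponds to $\xi=0$.
As $\{0\} \in \TF_B$, Theorem \ref{Thm_main} shows that the classes in $L(U)$
are the sets $\rho(E)$, and those in $C(U)$ are the sets $C^\circ(U_I)$.
The assertions follow.

(2)
Let $W \in \calW_U$. Both $Y_i$ and $e_iJe\Lambda$ are in $\calC$, so they have
no nonzero maps to $W$.
Hence $\Hom(Y_i,W)=0$ and $\Hom(Y_i,W[1])=\Ext_\Lambda^1(Y_i,W)=0$.
Thus $\Hom(g,W)$ is bijective. Its surjectivity is the approximation property,
and its injectivity for $W=M_i$ gives the minimality (cf.~\cite{A-smc}).

(3)
The torsion submodule of $M_i$ for $\ovT_\xi$ is minimizing by
Lemma \ref{Lem_min}, and $\rho_i$ is continuous.
\end{proof}

By the definition of $M$-TF equivalence \cite{AsI}, $\rmf_\xi M_i$ is constant
on each $M$-TF equivalence class whenever $M_i$ is a direct summand of $M$.
So (3) shows that $\rho$ is linear on the closure of each such class for
$M=\bigoplus_{i=1}^m M_i$.

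\begin{thebibliography}{BPPW}
\bibitem[AIR]{AIR}
T. Adachi, O. Iyama, I. Reiten,
\emph{$\tau$-tilting theory},
Compos. Math., \textbf{150} (2014), 415--452.
\bibitem[AiI]{AI}
T. Aihara, O. Iyama,
\emph{Silting mutation in triangulated categories},
J. Lond. Math. Soc. (2), \textbf{85} (2012), 633--668.
\bibitem[As1]{A-wall}
S. Asai,
\emph{The wall-chamber structures of the real Grothendieck groups},
Adv. Math., \textbf{381} (2021), Paper No. 107615.
\bibitem[As2]{A-int}
S. Asai,
\emph{The interval neighborhoods in the real Grothendieck groups},
arXiv:2604.17962.
\bibitem[As3]{A-smc}
S. Asai,
\emph{Mutations of simple-minded collections revisited},
arXiv:2606.15537.
\bibitem[AsI]{AsI}
S. Asai, O. Iyama,
\emph{$M$-TF equivalences on the real Grothendieck groups},
arXiv:2404.13232.
\bibitem[AS]{AS}
M. Auslander, S. O. Smal\o,
\emph{Almost split sequences in subcategories},
J. Algebra, \textbf{69} (1981), 426--454.
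\bibitem[BKT]{BKT}
P. Baumann, J. Kamnitzer, P. Tingley,
\emph{Affine Mirkovi\'{c}-Vilonen polytopes},
Publ. Math. Inst. Hautes \'{E}tudes Sci., \textbf{120} (2014), 113--205.
\bibitem[BPPW]{BPPW}
N. Broomhead, D. Pauksztello, D. Ploog, J. Woolf,
\emph{The heart fan of an abelian category},
arXiv:2310.02844.
\bibitem[BZ]{BZ}
A. B. Buan, Y. Zhou,
\emph{A silting theorem},
J. Pure Appl. Algebra, \textbf{220} (2016), 2748--2770.
\bibitem[D]{D}
V. Dlab,
\emph{Quasi-hereditary algebras revisited},
An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a Ser. Mat.,
\textbf{4} (1996), 43--54.
\bibitem[F1]{F-trop}
J. Fei,
\emph{Tropical $F$-polynomials and general presentations},
arXiv:1911.10513.
\bibitem[F2]{F-orth}
J. Fei,
\emph{On the orthogonal projections},
arXiv:2510.01615.
\bibitem[HKM]{HKM}
M. Hoshino, Y. Kato, J. Miyachi,
\emph{On $t$-structures and torsion theories induced by compact objects},
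J. Pure Appl. Algebra, \textbf{167} (2002), 15--35.
\bibitem[J]{J}
G. Jasso,
\emph{Reduction of $\tau$-tilting modules and torsion pairs},
Int. Math. Res. Not., \textbf{2015.16} (2015), 7190--7237.
\bibitem[K]{K}
A. D. King,
\emph{Moduli of representations of finite dimensional algebras},
Quart. J. Math. Oxford Ser. (2), \textbf{45} (1994), 515--530.
\bibitem[YZ]{YZ}
J. Yan, S. Zhu,
\emph{A decomposition theory for TF equivalence},
arXiv:2612.19547.
\end{thebibliography}
\end{document}
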